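\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\e}{\epsilon}
\newcommand{\T}{\mathrm{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kU}{\mathcal{U}}
\newcommand{\kD}{\mathcal{D}}
\newcommand{\kT}{\mathcal{T}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title[A law of large numbers for the maximal edge-traversal time]{A law of large numbers for the maximal edge-traversal time in first-passage percolation}
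\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the largest edge weight on optimal paths in first-passage percolation on $\Z^d$, for weights with a Weibull or Pareto tail whose support reaches zero. Its order of growth was found by Nakajima [Electron. J. Probab. 27, 2022]. We prove that, divided by this order, it converges in probability to a constant, for every $d\ge2$ and every tail exponent, the critical ones included. We identify the constant, in closed form or by a variational formula. No moment assumption is needed.
\end{abstract}
\maketitle

\section{Introduction}
First-passage percolation, which goes back to Hammersley and Welsh, turns the lattice into a random metric space by giving each edge a random length. Optimal paths prefer light edges, but a long optimal path cannot avoid heavy edges altogether. Auffinger, Damron and Hanson \cite[Question 2]{ADH} asked how its heaviest weight grows, and Nakajima \cite{N} answered this up to multiplicative constants for Weibull and Pareto tails. This paper determines the exact first-order asymptotics.

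\subsection{The setting of the model}
Let $d\ge2$. The nearest-neighbour edges of $\Z^d$ carry i.i.d.\ non-negative weights $\tau_e$. The passage time $\T(\gamma)$ of a path is the sum of its weights, and $\T(x,y)$ is the infimum of $\T(\gamma)$ over paths from $x$ to $y$. We write $\O(x,y)$ for the set of self-avoiding paths attaining the infimum, and $\M(\gamma)=\max_{e\in\gamma}\tau_e$. Throughout we make two assumptions, with parameters $r\ge0$ and $\beta>0$.
\begin{itemize}
\item[(A1)] $\P(\tau_e\le s)>0$ for all $s>0$, and $\P(\tau_e=0)<p_c(d)$, the bond percolation threshold.
\item[(A2)] Either $r>0$ and $-\log\P(\tau_e\ge t)\sim\beta t^r$ as $t\to\infty$, or $r=0$ and $\P(\tau_e\ge t)$ is regularly varying with index $-\beta$.
\end{itemize}
Under (A1) optimal paths exist, and the time constant $\mu(x)=\lim_n\T(0,nx)/n$ (a limit in probability) extends to a norm with the symmetries of the lattice; see \cite{ADH,Kes}. We put $\mu_1=\mu(\mathbf e_1)$.

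\subsection{Overview}
Van den Berg and Kesten \cite{BK} showed that the weights on long optimal paths are unbounded. Andjel and Vares \cite{AV} and Jacquet \cite{Jac} proved that edges above a fixed level, and more general fixed patterns, appear with positive density. Nakajima \cite{N} proved that, with probability tending to one,
\begin{equation}\label{order}
C^{-1}{\rm f}_{d,r}(N)\le\M(\gamma)\le C\,{\rm f}_{d,r}(N)\qquad\text{for all }\gamma\in\O(0,N\mathbf e_1),
\end{equation}
with ${\rm f}_{d,r}$ as in the table below. His hypotheses hold under (A1) and (A2) if $r>0$, or if $r=0$ and $\beta>2$. Damron, Hanson, Janjigian, Lam and Shen \cite{DHJLS} later bounded the expected density of weights above $t$ on optimal paths. For Pareto tails their bounds are $e^{-Ct\log t}$ and $e^{-ct}$. Exact constants are known in the related problem of upper large deviations of $\T(0,x)$, by Cosco and Nakajima \cite{CN}. To our knowledge, convergence of $\M(\gamma)/{\rm f}_{d,r}(N)$ was not known for any distribution.

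\subsection{Main results}
The following table defines the order ${\rm f}_{d,r}$, a speed $g$, and a constant $c_*$ in terms of a rate $J$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l}
&{\rm f}_{d,r}(N)&g(t)&c_*\\\hline
r=0&\log N/\log\log N&t\log t&1/J\\
0<r<d-1&(\log N)^{1/(1+r)}&t^{1+r}&J^{-1/(1+r)}\\
r=d-1&(\log N)^{1/d}(\log\log N)^{(d-2)/d}&t^d(\log t)^{2-d}&(d^{d-2}J)^{-1/d}\\
d-1<r<d&(\log N)^{1/d}&t^d&J^{-1/d}\\
r=d&(\log N/\log\log N)^{1/d}&t^d\log t&(d/J)^{1/d}\\
r>d&(\log N)^{1/r}&t^r&J^{-1/r}
\end{array}
\]

\begin{thm}\label{main}
Let $d\ge2$ and $r\ge0$, and assume (A1) and (A2). There is $J\in(0,\infty)$ such that, as $|x|\to\infty$ in $\Z^d$,
\[
\sup_{\gamma\in\O(0,x)}\Big|\frac{\M(\gamma)}{{\rm f}_{d,r}(|x|)}-c_*\Big|\longrightarrow0\quad\text{in probability.}
\]
\end{thm}

In particular the limit does not depend on the direction of $x$. To describe $J$, write $|x|=|x|_\infty$ and $D_n=[-n,n]^d\cap\Z^d$, and put $\nabla_eu=|u(x)-u(y)|$ for an edge $e=\langle x,y\rangle$. \emph{Arms} in $D_n$ are two paths in $D_n$ ending on its boundary: $B$, which starts at $0$, and $A$, which starts at a neighbour of $0$.

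\begin{Def}\label{const}
(i) For a path $\Gamma$, let $v_\Gamma$ be the difference of its endpoints. Let $\capa(\Gamma)$ be the infimum of $\sum_e(\nabla_eu)^r$ over finitely supported $u$ with $u\ge1$ on $\Gamma$. For $r>1$, let $r'=r/(r-1)$ and let $\mathbb B$ be the unit ball of $|\cdot|_{r'}$. Let $\omega(v)$ be $|v|_2$ times the $(d-1)$-dimensional volume of the projection of $\mathbb B$ on $v^\perp$. By Cauchy's projection formula, $\omega$ is a norm.

(ii) For $p\in\R^d$, let $\mathcal G_n(p)$ be the event that some $f$ on $\{0,\dots,n\}^d$ equals $p\cdot x$ on the boundary and satisfies $\nabla_ef\le\tau_e$ for all $e$. Put $\sigma(p)=\inf_n\{-n^{-d}\log\P(\mathcal G_n(p))\}$. A \emph{$K$-profile} is a continuous piecewise affine $F$ on $[-K,K]^d$ with $F\ge1$ on $A$ and $F\le0$ on $B$, for some polygonal lines $A,B$ joining $[-1/K,1/K]^d$ to the boundary.

(iii) Let $\lambda(n)$ be the minimum of $\sum_e(\nabla_eu)^r$ over all arms $A,B$ in $D_n$ and all $u:D_n\to[0,1]$ with $u=1$ on $A$ and $u=0$ on $B$.

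(iv) For $d=2$, a \emph{cell} is an open unit square centred at a vertex. A \emph{cracked $K$-profile} of height $s\ge1$ is a function $F$ on the cells of $D_{Ks}$ which is $1$-Lipschitz for $\mu$ on each cell, with $F\ge s$ on the cells of $A$ and $F\le0$ on those of $B$, for some arms in $D_{Ks}$. We write $[F]_e$ for its largest jump across the side dual to $e$.
\end{Def}

\begin{thm}\label{values}
The rate $J$ is as follows.
\begin{itemize}
\item[(a)] If $d\ge3$ and $0\le r\le d-1$, then $J=\beta\kappa/(2^r(1+r))$, where
\[
\kappa=\begin{cases}(2d-2)/\mu_1,&0\le r\le1,\\ \inf_{\Gamma:v_\Gamma\ne0}\capa(\Gamma)/\mu(v_\Gamma),&1<r<d-1,\\ (d-1)\min_{v\ne0}\omega(v)/\mu(v),&r=d-1.\end{cases}
\]
\item[(b)] If $d-1<r<d$ or $(d,r)=(2,1)$, then $J=\sup_KJ_K$, where $J_K$ is the infimum of $\int\sigma(\nabla F)$ over $K$-profiles.
\item[(c)] If $r>d$, then $J=\beta\lim_n\lambda(n)$. If $r=d$, then $J=\beta\liminf_n\lambda(n)/\log n$, which equals $2\beta/\pi$ for $d=2$.
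\item[(d)] If $d=2$ and $r=0$, then $J=\beta/\mu_1$. If $d=2$ and $0<r<1$, then $J=\sup_KJ_K$, where $J_K$ is the infimum of $\beta s^{-1-r}\sum_e[F]_e^r$ over cracked $K$-profiles.
\end{itemize}
\end{thm}

For example, mean-one exponential weights in $d\ge3$, and absolute values of standard Gaussians in $d=2$, give respectively
\[
\M(\gamma)\sim\sqrt{\frac{2\mu_1}{d-1}\log|x|}\qquad\text{and}\qquad\M(\gamma)\sim\sqrt{\frac{2\pi\log|x|}{\log\log|x|}}.
\]
If $\P(\tau_e\ge t)=(1+t)^{-\beta}$ with any $\beta>0$, then $c_*=\mu_1/((2d-2)\beta)$ for $d\ge3$, but $c_*=\mu_1/\beta$ for $d=2$.

\begin{remark}
The bounds \eqref{order} also cover distributions whose support has a positive infimum. We do not treat these: our lower bound uses paths of almost zero weight.
\end{remark}

\subsection{Notation and terminology}
\begin{itemize}
\item $D_n(x)=x+D_n$, and $\partial D$ is the inner boundary of $D$. An edge is in $D$ if both its endpoints are. $\T_D$ is the passage time over paths in $D$, and $\T(A,B)=\inf_{x\in A,y\in B}\T(x,y)$. Constants $c,C$ may change from line to line.
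\item A \emph{potential} is a function $f$ with $\nabla_ef\le\tau_e$ on all edges of its domain.
\item Let $\psi(s)=s^r$ if $r>0$ and $\psi(s)=\log(1+s)$ if $r=0$. By (A2), $\E e^{b\psi(\tau_e)}<\infty$ for $b<\beta$, and for all $\e>0$ and $s\ge0$,
\begin{equation}\label{tail}
\big|\log\P(\tau_e\ge s)+\beta\psi(s)\big|\le\e\psi(s)+C_\e.
\end{equation}
\item The \emph{interpolant} of a lattice function $u$ is its extension which is affine on each of the $d!$ standard simplices of every unit cube. On a simplex, its partial derivatives are the increments of $u$ along $d$ lattice edges. The simplices using a given edge have total volume one, so $\int|\nabla u|_r^r\le\sum_e(\nabla_eu)^r$.
\item By symmetry, $\mu$ is non-decreasing in each $|x_i|$, and $\mu_1|x|\le\mu(x)\le\mu_1|x|_1$.
\end{itemize}
We use three known facts, which require only $\P(\tau_e=0)<p_c(d)$:
\begin{gather}
\T(0,x)/\mu(x)\to1\text{ in probability as }|x|\to\infty,\label{shape}\\
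\P(\T(0,x)\le(1-\e)\mu(x))\le C_\e e^{-c_\e|x|},\label{low}\\
\E\max_{\gamma\in\O(0,x)}\sharp\gamma\le C|x|,\label{length}
\end{gather}
where $\sharp\gamma$ is the length of $\gamma$. See \cite{Kes} and \cite[Section 1.1]{Ahl} for the first, \cite[Theorem 3]{Ahl} for the second, and \cite[Proposition 2.1]{DHJLS} for the third. The facts on Sobolev and BV functions that we use are in \cite{EG}.

\subsection{Heuristics and Reader's guide}
If an optimal path uses an edge of weight $t$, its two halves are at passage time at least $t$ from each other. Making them almost weightless over a length $O(t)$ has probability $e^{-O(t)}$, and $t=o(g(t))$. So the only real cost is that of keeping two arms at passage time $t$. We show that this has probability $e^{-(J+o(1))g(t)}$, and that the maximal weight solves $Jg(t)\approx\log|x|$. The cheapest way to separate the arms is to wrap them in heavy edges in case (a), to slow down a region of diameter $t$ in case (b), to raise the weights near the edge in case (c), and to build walls in case (d).

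Sections \ref{genup} and \ref{genlow} reduce the theorems to two local estimates, and the other subsections prove these case by case. We use the resampling method of \cite{BK}, and detours on shells and planted fast paths as in \cite{N}. Potentials and capacities appear in \cite{CN}. The dilation of a near-optimal environment in case (b) follows an idea of Basu, Ganguly and Sly \cite{BGS}; see also \cite{Ver}.

\section{Proof for the upper bound}
Let $J\in[0,\infty]$ be defined by Theorem \ref{values}. We show at the end of Section \ref{genlow} that $0<J<\infty$.

\subsection{General argument for upper bound}\label{genup}
Let $\kU_K(t)$ be the event that some arms $A,B$ in $D_{2Kt}$ satisfy $\T_{D_{2Kt}}(A,B)\ge t$.

\begin{prop}\label{U}
For every $J'<J$ there is $K$ such that $\P(\kU_K(t))\le e^{-J'g(t)}$ for large $t$.
\end{prop}

For an edge $e=\langle x_e,x_e+\mathbf e_i\rangle$, its $j$-th \emph{shell} is $\partial D_{j+1}(x_e)$. Let $Y_e$ be the least total weight of one of its first $k$ shells. The shells are disjoint and $\tau_e$ has a moment of some positive order, so we can fix $k$ with $\E Y_e^{6d}<\infty$.

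\begin{proof}[Proof of the upper bound in Theorem \ref{main}, assuming Proposition \ref{U}]
Let $0<J'<J$ and $\eta>0$, and define $t$ by $J'g(t)=(1+\eta)\log|x|$. Let $\mathcal H_e$ be the event that $\tau_e\ge t$ and $e$ lies on a path of $\O(0,x)$. We show that $\sum_e\P(\mathcal H_e)\to0$. Put $D=D_{2Kt}(x_e)$.

There are $O(t^d)$ edges for which $D$ contains $0$ or $x$. For all but a bounded number of them, the first $k$ shells separate $e$ from $0$ and $x$, so that $\mathcal H_e$ implies $Y_e\ge t$. These edges therefore contribute $o(1)$.

For any other edge, let $\T^{\rm out}$ be the passage time over paths with no edge in $D$. Let $\mathcal O$ be the event that
\[
\T^{\rm out}(0,v)+t+\T^{\rm out}(w,x)\le\T^{\rm out}(0,x)\quad\text{for some }v,w\in\partial D.
\]
Then $\mathcal H_e$ implies both $\mathcal O$ and a translate of $\kU_K(t)$, and these two events are independent. Given weights outside $D$ realizing $\mathcal O$, (A1) shows that $\T_D(v,w)<t$ with probability at least $e^{-Ct}$. In that case every optimal path meets $D$. Hence
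\[
\P(\mathcal H_e)\le e^{-J'g(t)+Ct}\,\P(\text{every optimal path meets }D).
\]
(A comparison of this kind for a single edge is used in \cite{DHJLS}.) By \eqref{length}, the sum over $e$ is at most $Ct^de^{Ct}|x|^{-\eta}$. This tends to $0$ because $t=o(\log|x|)$.
\end{proof}

The next two lemmas replace moment assumptions, in the spirit of the shells in \cite{Kes}. Let $\hat\T$ be the passage time for the weights $\hat\tau_e=\tau_e\wedge Y_e$.

\begin{lem}\label{pot}
Let $A,B$ be connected subsets of a box $D$ with $\T_D(A,B)\ge t$. There is a potential $f:D\to[0,t]$, equal to $t$ on $A$ and to $0$ on $B$, with the following maximum principle: if $Q\subset D$ is a box and neither $A$ nor $B$ is contained in $Q\setminus\partial Q$, then $f|_Q$ attains its maximum and minimum on $\partial Q$.

If $A$ and $B$ have diameter more than $2k+2$, then $\nabla_ef\le\hat\tau_e$ whenever the first $k$ shells of $e$ lie in $D$, and $\T(A,B)\le\hat\T(A,B)$.
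\end{lem}
\begin{proof}
The potentials with values in $[0,t]$ and the required values on $A,B$ form a compact set, which contains $t\wedge\T_D(B,\cdot)$. Choose one minimizing $\sum_e\nabla_ef$. Let $m=\max_{\partial Q}f$. If $A$ meets $Q$, it meets $\partial Q$, and $m=t$. So replacing $f$ by $f\wedge m$ on $Q$ respects the constraints. It would decrease the sum if $f$ exceeded $m$ in $Q$. The minimum is treated in the same way. The oscillation of $f$ on a shell is at most the weight of the shell, whence $\nabla_ef\le Y_e$. For the last claim take $t=\T(A,B)$ and let $D$ grow.
\end{proof}

\begin{lem}\label{Z}
For every $\e>0$ there are integers $R_1\ge R_0\ge1/\e$ such that the variables $Z(x,v)=\hat\T_{D_{R_1}(x)}(x,x+v)$ satisfy $\E Z(x,v)\le\mu(v)+\e R_0$ and $\E Z(x,v)^{6d}<\infty$ for all $|v|\le R_0$.
\end{lem}
\begin{proof}
Summing $\hat\tau$ along a shortest lattice path gives the moment bound, and shows that $\hat\T(0,v)/|v|$ is bounded in $L^2$. As $\hat\T\le\T$, \eqref{shape} gives $\E\hat\T(0,v)\le\mu(v)+o(|v|)$. Take $R_0$ large, and then $R_1$ large.
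\end{proof}

Rounding equally spaced points of the segment $[x,y]$ splits $y-x$ into at most $2|x-y|/R_0+1$ steps $v_i$ with $|v_i|\le R_0$ and
\begin{equation}\label{chain}
\sum_i(\mu(v_i)+3\e R_0)\le(1+C_1\e)\mu(x-y)+C,
\end{equation}
where $C_1$ depends only on $d$ and $\mu$.

In the rest of this section we prove Proposition \ref{U}. On $\kU_K(t)$, $f$ denotes the potential on $D_{2Kt}$ given by Lemma \ref{pot}. Its maximum principle holds in every box.

\subsection{The case $r\ge d$}
Applying the definition of $\lambda$ to $f/t$ shows that $\kU_1(t)$ implies $\sum_{e\subset D_{2t}}\tau_e^r\ge t^r\lambda(\lfloor2t\rfloor)$. By the exponential Markov inequality, this has probability at most $\exp(-bt^r\lambda(\lfloor2t\rfloor)+C_bt^d)$ for every $b<\beta$. Since $t^d=o(g(t))$, the proposition follows.

Let $d=r=2$. The interpolant of a competitor for $\lambda(n)$ takes the values $0$ and $1$ on each circle about $0$ of radius in $(1,n)$. So $\int|\partial_\theta u|^2d\theta\ge2/\pi$ there, and $\lambda(n)\ge(2/\pi)\log n$. The function $1-|\arg x|/\pi$ shows that this is asymptotically sharp.

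\subsection{The case $d-1<r<d$ or $(d,r)=(2,1)$}
Here $r\ge1$ and $g(t)=t^d$. Taking $f=p\cdot x$ in $\mathcal G_n(p)$ gives
\begin{equation}\label{sigma}
\sigma(p)\le(\beta+\e)|p|_r^r+C_\e.
\end{equation}
Fix $K\ge2$ and $J'<J_K$. We choose $\e$ small, then $M$ large, then $\delta\le1/M$ small; constants $C$ do not depend on these three. Outside an event of probability $e^{-(J'+1)t^d}$,
\begin{equation}\label{apriori}
\sum_{e\subset D_{2Kt}}\tau_e^r\le Ct^d.
\end{equation}
We assume this bound and $\kU_K(t)$.

\smallskip\noindent\underline{Step 1} (A scale at which $f$ is almost affine).
Consider the cubes $Q=\ell z+[0,\ell]^d$, $z\in\Z^d$, which meet $[-Kt,Kt]^d$. Call $Q$ \emph{flat} if there is an affine function $a_Q$, with slope $p_Q\in\delta^2\Z^d\cap[-M,M]^d$, such that $|f-a_Q|\le\delta\ell$ at all but $\delta\ell^d$ vertices of $Q$. We claim that there is $\eta_0>0$ such that, for large $t$, some integer $\ell\in[\eta_0t,\delta t]$ makes the total volume of the non-flat cubes at most $Ct^d/M$.

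Otherwise take a sequence of counterexamples with $\eta_0\to0$ and $t\to\infty$. By \eqref{apriori}, the step functions $f(\lfloor t\,\cdot\rfloor)/t$ are bounded in BV, so a subsequence converges in $L^1$ to a BV function. The limit is $L^1$-differentiable almost everywhere, and its gradient is at most $M/2$ outside a set of measure $C/M$. By Egorov's theorem, the differentiability is uniform outside a further set of measure $1/M$. For a small fixed $\eta$, the limit is therefore within $\delta^3\eta$ of an affine function, in mean, on each cube of side $\eta$ not contained in these two sets. The choice $\ell=\lfloor\eta t\rfloor$ then works along the subsequence, a contradiction.

\smallskip\noindent\underline{Step 2} (Construction of a profile).
On a flat cube let $w=\dist(\cdot,\partial Q)$, and let $b_Q$ be $f-a_Q$ truncated to $[-w,w]$. Put $\tilde f=f-b_Q$ on flat cubes and $\tilde f=f$ elsewhere. Let $S_1$ consist of the edges of non-flat cubes and of the boundaries of all cubes. Let $S_2$ consist of the other edges having an endpoint with $|f-a_Q|>w$, and let $S=S_1\cup S_2$. Then $\sharp S_1\le Ct^d/M$ and $\sharp S_2\le C\delta t^d$. On edges outside $S$ we have $\tilde f=a_Q$ and $a_Q+b_Q=f$.

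Put $k_e=\lfloor\nabla_e\tilde f\rfloor$ on $S$ and $h_e=\lceil\nabla_e(a_Q+b_Q)\rceil$ on $S_2$. A truncation and its remainder are both non-decreasing in the truncated variable and $1$-Lipschitz in $w$. Hence
\begin{equation}\label{split}
\tau_e\ge k_e\text{ on }S_1,\qquad\tau_e\ge h_e+k_e-6M\text{ on }S_2.
\end{equation}
Let $I=\sum_{Q\text{ flat}}\ell^d\sigma(p_Q)+\beta\sum_Sk_e^r$. By our order of choices, errors of the form $C_\e\sharp S_1+C_{\e,M}\sharp S_2+o(t^d)$ are at most $\e t^d$. The interpolant of $\tilde f$ has slope $p_Q$ on simplices with no edge in $S$. Using \eqref{sigma} and \eqref{apriori} on the others gives $\int\sigma(\nabla\tilde f)\le I+C\e t^d$. Since $|\tilde f-f|\le\ell$, the function $(\tilde f(t'\cdot)-\ell)/t'$ with $t'=t-2\ell$ is a $K$-profile. Therefore $I\ge(J_K-C\e)t^d$.

\smallskip\noindent\underline{Step 3} (Conclusion).
Fix the data: $\ell$, the flat cubes and their slopes, $S$, and the integers $h_e,k_e$. These integers sum to at most $Ct^d$ and $\sharp S\le Ct^d/M$, so there are at most $e^{\e t^d}$ choices.

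In each flat cube, $a_Q+b_Q$ shows that the following event $\mathcal G_Q'$ occurs: some function equals $p_Q\cdot x$ on $\partial Q$, and has increments at most $\tau_e$ outside $S$ and at most $h_e$ on $S_2$. These events are independent of each other and of \eqref{split}. If moreover $\tau_e\ge h_e$ on $S_2\cap Q$ and $\tau_e\ge M$ on $\partial Q$, then a translate of $\mathcal G_\ell(p_Q)$ occurs. Thus
\[
\P(\mathcal G'_Q)\le e^{-\ell^d\sigma(p_Q)+o(\ell^d)}\prod_{e\in S_2\cap Q}\P(\tau_e\ge h_e)^{-1}.
\]
Multiply over $Q$, and by the probability of \eqref{split}. By \eqref{tail}, \eqref{apriori} and $(h+k)^r\ge h^r+k^r$, the given data occur with probability at most $e^{-I+C\e t^d}$. Summing over the data proves the proposition.

\subsection{Heavy edges}\label{heavy}
In the remaining cases $\Theta:=t^d/g(t)\to\infty$. Fix a small $\theta>0$ and put $h=\Theta^\theta$. Given an integer $m$, group the edges of $D_{2Kt}$ with $\tau_e>h$ into clusters, by linking two of them when they are within distance $4m$. An edge is \emph{heavy} if its cluster has at least $m$ elements. All other edges are \emph{light}. A light edge has weight at most $h$, or one of its first $m$ shells has no weight above $h$. So by the maximum principle, away from $\partial D_{2Kt}$,
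\begin{equation}\label{light}
\nabla_ef\le C_2h\quad\text{for light }e.
\end{equation}
The \emph{energy} of a set of edges is the sum of $\psi(\tau_e)$ over its heavy edges. Let $\kE$ be the total energy.

\begin{lem}\label{energy}
For $b<\beta$ and $m$ large, $\E e^{b\kE}\le e^{o(g(t))}$.
\end{lem}
\begin{proof}
We have $q:=\E[e^{b\psi(\tau_e)};\tau_e>h]\le Ce^{-c\psi(h)}\le C\Theta^{-c'}$, with $c'>0$ independent of $m$. Summing over the possible families of heavy clusters,
\[
\E e^{b\kE}\le\exp\Big(Ct^d\sum_{j\ge m}(C_mq)^j\Big)\le\exp(Ct^d\Theta^{-c'm}).\qedhere
\]
\end{proof}

Let $\e>0$ and take $Z$ from Lemma \ref{Z}. Let $\mathcal R$ be the event that
\[
\sum_{y\in Q}Z(y,v)\wedge(dR_0C_2h)\le(\mu(v)+2\e R_0)\sharp Q
\]
for all $|v|\le R_0$ and all boxes $Q=D_L(x)\subset D_{2Kt}$ with $t/h^4\le L\le t/h^3$. The summands have a finite range of dependence. Hoeffding's inequality, applied to a bounded number of independent subfamilies, gives $\P(\mathcal R^c)\le Ct^{d+1}\exp(-ct^d/h^{4d+2})$. For $\theta<1/(4d+2)$ this is eventually below $e^{-Cg(t)}$, for every $C$. By Lemma \ref{energy}, Proposition \ref{U} thus reduces to the following claim.
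\begin{equation}\label{claim}
\begin{gathered}
\text{For $0<E_0<J/\beta$, suitable $\theta,\e,K$ and large $t$,}\\
\text{the event $\kU_K(t)\cap\mathcal R\cap\{\kE\le E_0g(t)\}$ is empty.}
\end{gathered}
\end{equation}
From now on we work on this event, inside $D_{3Kt/2}$.

For a light edge $e=\langle y,y+\mathbf e_i\rangle$ we have $\nabla_ef\le Z(y,\mathbf e_i)\wedge C_2h$. Hence
\begin{equation}\label{lightsum}
\sum_{e\subset D_L(x)\text{ light}}\nabla_ef\le CL^d.
\end{equation}
More generally, $|f(y+v)-f(y)|$ is at most $Z(y,v)\wedge(dR_0C_2h)$ plus the sum of $\nabla_ef$ over the heavy edges of a shortest lattice path from $y$ to $y+v$. Let $F(x)$ be the mean of $f$ on $D_L(x)$. Averaging gives
\begin{equation}\label{step}
|F(x+v)-F(x)|\le\mu(v)+2\e R_0+CL^{-d}\sum_{e\subset D_{L+R_0}(x)\text{ heavy}}\nabla_ef.
\end{equation}
On any box where the last term is at most $\e R_0$, \eqref{chain} yields
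\begin{equation}\label{lip}
|F(x)-F(y)|\le(1+C_1\e)\mu(x-y)+C.
\end{equation}

\subsection{The case $d\ge3$ and $r\le d-1$}
Note that $\kappa>0$. For $1<r<d-1$ this holds because $\Gamma$ meets $|v_\Gamma|$ parallel hyperplanes, and a point of $\Z^{d-1}$ has positive capacity by the Sobolev inequality.

Take $L=\lfloor t/h^3\rfloor$. If $r\le1$, then $\nabla_ef\le t\wedge\tau_e\le t\psi(\tau_e)/\psi(t)$, so the sum of $\nabla_ef$ over all heavy edges is $O(t^2)$. If $r>1$, it is at most $\kE$. For small $\theta$ it is $o(L^d)$ in both cases, so \eqref{lip} holds everywhere.

\begin{lem}\label{piece}
Fix $\eta,w>0$. Let $\Gamma\subset D_{Kt}$ be a subpath of $A$ with $\mu(v_\Gamma)\ge\eta t$ on which $F\le(1-w)t$. Then the energy within distance $L$ of $\Gamma$ is at least $(1-o(1))\kappa w^r\mu(v_\Gamma)g(t)/t$. The same holds for subpaths of $B$ on which $F\ge wt$.
\end{lem}

\begin{proof}[Proof of \eqref{claim}, assuming Lemma \ref{piece}]
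Stop the arms at $\partial D_{Kt}$ and fix a small $\eta$. If $K$ is large, $F$ exceeds $(1-\eta)t$ somewhere on $A$, since otherwise the lemma with $\Gamma=A$ gives $\kE>E_0g(t)$. Similarly $F<\eta t$ somewhere on $B$.

Write $F(0)=\alpha t$, and pack $[\alpha,1-\eta]$ with intervals $[s,s+\eta]$. For each of them, $A$ has a subpath on which $F/t$ stays in $[s+\eta^2,s+\eta-\eta^2]$ and crosses this interval, up to $O(1/t)$. By \eqref{lip}, this subpath has $\mu(v_\Gamma)\ge(\eta-2\eta^2)t/(1+C_1\e)-C$, and we can take $w=1-s-\eta$. Do the same with $B$ and $[\eta,\alpha]$. By \eqref{lip} again, the $L$-neighbourhoods of all these subpaths are disjoint. Adding their energies shows that, up to an error which vanishes with $\eta$ and $\e$,
\[
\frac{\kE}{g(t)}\ge\kappa\int_\alpha^1(1-s)^rds+\kappa\int_0^\alpha s^rds\ge\frac{\kappa}{2^r(1+r)}=\frac J\beta.
\]
This contradicts $\kE\le E_0g(t)$.
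\end{proof}

By the symmetry $f\mapsto t-f$, it suffices to prove the lemma for $A$.

\begin{proof}[Proof of Lemma \ref{piece} for $r\le1$]
A \emph{ray} is a straight path of $L$ edges. By \eqref{light}, its light edges change $f$ by $o(t)$. As $\psi$ is subadditive, a ray on which $f$ oscillates by at least $st$ has energy at least $(1-o(1))s^r\psi(t)$. Fix $\delta\in(0,w/d)$, and call a ray \emph{steep} if $f$ oscillates by at least $\delta t$ on it. Any family of edge-disjoint steep rays has $O(t)$ members.

On each axis-parallel line meeting $\Gamma$, choose one point $x\in\Gamma$ and take the two rays from $x$ in that line. These rays are edge-disjoint. With $v=v_\Gamma$, the projection of $\Gamma$ along $\mathbf e_i$ has at least $|v|_1-|v_i|$ points. So there are at least $(2d-2)|v|_1\ge\kappa\mu(v)$ rays. Say that a ray from $x$ \emph{fails} if $f\ge F(x)+d\delta t$ all along it. On the other rays $f$ oscillates by at least $(w-d\delta)t$. As $\delta$ is arbitrary, it remains to show that $o(t)$ rays fail.

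Consider a failing ray from $x$, say parallel to $\mathbf e_1$, and draw a ray in direction $\mathbf e_2$ from each of its vertices. Suppose that half of these are not steep. They contain at least $L^2/2$ points with $f\ge F(x)+(d-1)\delta t$. From these points draw rays in direction $\mathbf e_3$, of which only $O(t)=o(L^2)$ are steep, and continue with the other directions. We obtain $L^d/3$ points of $D_L(x)$ with $f\ge F(x)+\delta t$. But \eqref{lightsum}, the bound on the heavy edges and the Poincar\'e inequality give $\sum_{D_L(x)}|f-F(x)|\le CL^{d+1}=o(tL^d)$, a contradiction.

So the $(\mathbf e_1,\mathbf e_2)$-plane through a failing ray contains $L/2$ disjoint steep rays, and likewise the $(\mathbf e_1,\mathbf e_3)$-plane. These two planes determine the line. If $n$ lines parallel to $\mathbf e_1$ carry a failing ray, one of the two families therefore has $\sqrt n$ distinct planes. Thus $\sqrt nL=O(t)$, and $n=O(h^6)=o(t)$.
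\end{proof}

\begin{proof}[Proof of Lemma \ref{piece} for $1<r\le d-1$]
Since $r>1$ and $\theta$ is small, we can choose $a$ with $(1+r\theta)/(d-1)<a<1/(d-r)$. Then $\ell=\lfloor t/\Theta^a\rfloor$ satisfies
\begin{equation}\label{ell}
\ell=o(L),\qquad g(t)=o(t^r\ell^{d-r}),\qquad h^rt\ell^{d-1}=o(g(t)).
\end{equation}
Let $F_\rho(x)$ be the mean of $f$ on $D_\rho(x)$. For $\rho\le\rho'\le2\rho$, the Poincar\'e and H\"older inequalities give $|F_\rho-F_{\rho'}|\le C\rho(h+(\kE/\rho^d)^{1/r})$. Summing over dyadic scales, $|F_\ell-F|\le CLh+C(\kE/\ell^{d-r})^{1/r}=o(t)$.

Fix a large $M$. Let $\Gamma'$ be a subpath of $\Gamma$ with $|v_{\Gamma'}|\ge\ell$, and let $U$ be its $(M+2)\ell$-neighbourhood. On $U$ we have $F_\ell\le t_0$, where $t_0=(1-w+o(1))t$. Put
\[
u=(f-t_0)_+\,\big(1-\dist(\cdot,\Gamma')/(M\ell)\big)_+.
\]
We have $(f-t_0)_+\le|f-F_\ell|$. By Minkowski's inequality, the $\ell^r$-norm of $f-F_\ell$ on the $(M\ell+1)$-neighbourhood of $\Gamma'$ is at most $C\ell$ times that of $\nabla f$ on $U$. Since $u=t-t_0$ on $\Gamma'$,
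\begin{equation}\label{tube}
(1+C/M)^r\sum_{e\subset U}(\nabla_ef)^r\ge(t-t_0)^r\capa(\Gamma')\ge(1-o(1))\kappa w^r\mu(v_{\Gamma'})g(t)/t.
\end{equation}
The last inequality is the definition of $\kappa$ if $r<d-1$, and is Lemma \ref{crit} below if $r=d-1$.

First apply \eqref{tube} to subpaths of diameter $O(\ell)$. Their light edges contribute $O(h^r\ell^d)=o(\ell g(t)/t)$, so there is energy at least $c\ell g(t)/t$ within distance $O(\ell)$ of every point of $\Gamma$. As $\kE=O(g(t))$, the path $\Gamma$ is covered by $O(t/\ell)$ boxes of side $O(\ell)$. Now take $\Gamma'=\Gamma$. The light edges contribute $O(h^rt\ell^{d-1})=o(g(t))$ to \eqref{tube}, and $M$ is arbitrary.
\end{proof}

\subsection{Capacity of a path for $r=d-1$}
\begin{lem}\label{crit}
Let $r=d-1\ge2$. Then $\capa(\Gamma)\ge(1-o(1))\,r\,\omega(v_\Gamma)(\log|v_\Gamma|)^{1-r}$ as $|v_\Gamma|\to\infty$.
\end{lem}
\begin{proof}
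Let $\Gamma$ start at $0$, and put $S=\omega(v_\Gamma)$. Choose a linear form $p\le\omega$ with $p(v_\Gamma)=S$. We use coordinates $(s,y)$, where $s=p(x)$ and $y\in\R^r$ is the orthogonal projection of $x$ on $\ker p$. Let $u$ be the interpolant of a competitor with values in $[0,1]$. It is $C$-Lipschitz and equals $1$ on the polygonal line $\Gamma$. Write $\kD(X)=\int_X|\nabla u|_r^r$ and $\kD=\kD(\R^d)$. We may assume that $\kD\le rS(\log S)^{1-r}$. By the Sobolev inequality,
\begin{equation}\label{sob}
\text{the mean of $u$ on a cube of side $\rho$ is at most }C(\kD/\rho)^{1/r}.
\end{equation}

\smallskip\noindent\underline{Step 1} (Replacing $\Gamma$ by a Lipschitz graph).
Fix $\e>0$. For $z\in\Gamma$, let $Q_z$ be the smallest open cube centred at $z$ on which $u$ has mean $1-\e$. Its side $\rho_z$ is at least $c\e$, and is $o(S)$ by \eqref{sob}. So $\Gamma$ leaves $Q_z$ through some face, and meets every section parallel to that face in one half of $Q_z$. If $x$ is a point of $\Gamma$ in such a section $\Sigma$, the Riesz potential estimate bounds the mean of $1-u$ on $\Sigma$ by
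\[
C\int_\Sigma\frac{|\nabla u(x')|}{|x-x'|^{r-1}}dx'\le\frac\e2+C_\e(\log S)^{1/r'}\Big(\int_\Sigma|\nabla u|^r\Big)^{1/r}.
\]
Here we used the Lipschitz bound for $|x-x'|\le c\e$ and H\"older's inequality elsewhere. The means of $u$ on $Q_z$ and on its half differ by at most $C(\kD(Q_z)/\rho_z)^{1/r}$. Averaging over $\Sigma$ therefore gives $\rho_z\le C_\e(\log S)^{r-1}\kD(Q_z)$. By Besicovitch's theorem, finitely many of these cubes cover $\Gamma$ with bounded overlap, and their sides sum to at most $C_\e S$.

Take a chain of distinct cubes of this cover from $0$ to $v_\Gamma$, with consecutive cubes intersecting. Pass to a shortest subsequence in which consecutive $s$-projections intersect, the first contains $0$ and the last contains $S$. These projections are ordered and overlap at most twice. In each retained cube choose $y$ such that $1-u(\cdot,y)$ has mean at most $\e$ on the projection. This gives a step function $\zeta:[0,S]\to\R^r$ of total variation at most $C_\e S$, with $\int_0^S(1-u(s,\zeta(s)))ds\le3\e S$. By the Lipschitz approximation of BV functions, we can change $\zeta$ on a set of measure $\e S$ to make it $\Lambda$-Lipschitz, with $\Lambda=\Lambda(\e)$.

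Let $m(s,\rho)$ be the mean of $u(s,\cdot)$ on the sphere $|y-\zeta(s)|_2=\rho$. Then $\int_0^Sm(s,\e)ds\ge(1-C\e)S$. By \eqref{sob}, $\int_0^Sm(s,\rho_*)ds=o(S)$ for some $\rho_*\in[S,2S]$. With $X_0=[0,S]\times[\e,\rho_*]$, we get
\begin{equation}\label{drop}
\int_{X_0}-\partial_\rho m\,ds\,d\rho\ge(1-C\e)S.
\end{equation}
Put $\nu=ds\,d\rho/\rho$, so that $\nu(X_0)\sim S\log S$. We identify $X\subset X_0$ with the corresponding union of spheres in $\R^d$. By H\"older's inequality,
\begin{equation}\label{crude}
\int_X|\partial_\rho m|\,ds\,d\rho\le C\nu(X)^{1/r'}\kD(X)^{1/r}.
\end{equation}

\smallskip\noindent\underline{Step 2} (The graph is straight at most scales).
Let $M\ge4\Lambda$ be a large integer. A \emph{block} is a set $X=I\times[M^j,M^{j+1}]\subset X_0$, where $j\ge1$ and $I$ is an interval of the grid $M^{j+2}\Z$. The blocks cover $X_0$ up to $\nu$-measure $O(S)$. Let $\zeta_j$ be the linear interpolation of $\zeta$ on the grid $M^j\Z$, with $\zeta$ extended by constants. Call $X$ \emph{straight} if $|\zeta-\zeta_{j+2}|_2\le M^j$ on $I$. Since $|\zeta-\zeta_{j-1}|_2\le M^j/2$, any other block has $\int_I|\zeta'_{j-1}-\zeta'_{j+2}|_2^2\ge|I|/(4M^4)$. The functions $\zeta_j'-\zeta_{j+1}'$ are orthogonal in $L^2$, and their squared norms sum to at most $\Lambda^2S$. Hence the straight blocks alone cover $X_0$ up to $\nu$-measure $O(S)$.

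\smallskip\noindent\underline{Step 3} (A straight block).
We claim that for a straight block
\begin{equation}\label{sharp}
\int_X-\partial_\rho m\,ds\,d\rho\le\big(r^{-1/r}+C_\Lambda(\log M)^{-1/r'}\big)\nu(X)^{1/r'}\kD(X)^{1/r}.
\end{equation}
Write the graph of $\zeta_{j+2}$ over $I$ as $z+sa$. Then $\omega(a)\ge p(a)=1$. For $\vartheta$ on the boundary of the projection of $\mathbb B$ on $a^\perp$, let $\xi(\vartheta)$ be the point of $\partial\mathbb B$ above it, and let $d\vartheta$ be the normalized cone measure. In the coordinates $x=z+sa+\rho\,\xi(\vartheta)$, Lebesgue measure is $r\omega(a)\rho^{r-1}ds\,d\rho\,d\vartheta$, and $|\partial_\rho u|\le|\nabla u|_r$.

Let $I'$ be $I$ shortened by $M^{j+1}$ at each end. For a large $C_3=C_3(\Lambda)$, the points with $s\in I'$ and $C_3M^j\le\rho\le M^{j+1}/C_3$ lie in $X$. By H\"older's inequality, the oscillation of
\[
\tilde m(\rho)=\int_{I'}\int u(z+sa+\rho\,\xi(\vartheta))\,d\vartheta\,ds
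\]
on this range of $\rho$ is at most $r^{-1/r}\nu(X)^{1/r'}\kD(X)^{1/r}$.

Next, the mean of $\tilde m$ on $[C_3M^j,2C_3M^j]$ and the mean of $\int_{I'}m(s,\cdot)ds$ on $[M^j,2M^j]$ differ by at most $C_\Lambda|I|^{1/r'}\kD(X)^{1/r}$. To see this, cut $I'$ into intervals of length $M^j$. On each of them, both quantities are $M^j$ times averages of $u$, with densities $O(M^{-jd})$, over one subset $X'$ of $X$ which is bi-Lipschitz to an annular cylinder of size $M^j$. This set is connected because $r\ge2$. By the Poincar\'e inequality the averages differ by at most $C_\Lambda(\kD(X')/M^j)^{1/r}$. The sets $X'$ have bounded overlap, and we sum using H\"older's inequality. The same comparison holds at the outer radius.

Finally, \eqref{crude} bounds the contribution of $I\setminus I'$, and the passage from these means to the radii $M^j$ and $M^{j+1}$, by $C|I|^{1/r'}\kD(X)^{1/r}$. As $\nu(X)=|I|\log M$, this proves \eqref{sharp}.

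Insert \eqref{sharp} in \eqref{drop}, and use \eqref{crude} outside the straight blocks. H\"older's inequality gives
\[
(1-C\e)S\le\big(r^{-1/r}+C_\Lambda(\log M)^{-1/r'}+o(1)\big)(S\log S)^{1/r'}\kD^{1/r}.
\]
Let $S\to\infty$, then $M\to\infty$, then $\e\to0$.
\end{proof}

\subsection{The case $d=2$ and $r<1$}
We prove \eqref{claim}. Let $t/h^4\le L\le t/h^3$, and cover $D_{Kt}$ by disjoint squares $D_L(z)$. For a small $\delta$, call such a square \emph{bad} if
\[
\sum_{e\subset D_{5L}(z)\text{ heavy}}\tau_e\wedge L>\delta L^2,
\]
and \emph{good} otherwise. Let $n_L$ be the number of bad squares.

Consider a good square. By \eqref{lightsum}, on one of the circuits $\partial D_j(z)$ with $4L<j\le5L$, the light increments of $f$ sum to at most $CL$ and the heavy values $\tau_e\wedge L$ sum to less than $L$. By the maximum principle, $f$ oscillates by at most $CL$ on $D_{4L}(z)$. In particular $\nabla_ef\le C(\tau_e\wedge L)$ there, so the last term of \eqref{step} is at most $C\delta$. Thus, for small $\delta$,
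\begin{equation}\label{good}
|f-F|\le CL\text{ and \eqref{lip} hold on }D_{2L}(z)\text{ for every good square}.
\end{equation}

\smallskip\noindent\underline{Case 1} ($r=0$).
There are at most $\kE/\log h=O(t)$ heavy edges, so $n_L=O(t/L)$. Call a horizontal or vertical line of $D_{Kt}$ \emph{regular} if it meets at most $h$ bad squares, contains at most $h$ heavy edges, and contains no heavy edge of weight above $t^{1-2\theta}$. Only $O(t/h)$ lines violate the first two conditions. On a regular line, \eqref{good} and \eqref{light} give
\[
|f(x)-f(y)|\le(1+C_1\e)\mu_1|x-y|+o(t).
\]
Take the closest regular line at distance at least $2$ on each of the four sides of $0$, and let $a_1,\dots,a_4$ be their distances. They bound a rectangle of perimeter $2\sum a_i$ which meets both arms. Going around it gives $2t\le2(1+C_1\e)\mu_1\sum a_i+o(t)$. So at least $t/((1+C_1\e)\mu_1)-o(t)$ lines are irregular. If one of the four lines does not exist, the same is true, provided $K\ge1/\mu_1$. Therefore
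\[
\kE\ge\frac{1-2\theta-o(1)}{(1+C_1\e)\mu_1}\,t\log t,
\]
which proves \eqref{claim}.

\smallskip\noindent\underline{Case 2} ($0<r<1$).
We have $n_LL^{1+r}\le C\sum_{e\text{ heavy}}L^{r-1}(\tau_e\wedge L)$, and the sum of $L^{r-1}(\tau\wedge L)$ over dyadic $L$ is at most $C\tau^r$. The number of dyadic $L$ in our range tends to infinity, so we can choose $L$ with $n_LL^{1+r}=o(g(t))$.

On the cells of a good square put $\tilde f(x)=\min_{y\in D_{2L}(z)}\{F(y)+(1+C_1\e)\mu(x-y)\}$. On the cell of a vertex $y$ in a bad square put $\tilde f=L\lfloor f(y)/L+U\rfloor$, with a single $U$ uniform on $[0,1]$. Then $|\tilde f-f|\le CL$.

Between two good squares the jumps are $O(1)$, and contribute $O(t^2/L)=o(g(t))$ to $\sum_e[\tilde f]_e^r$. Between a good and a bad square they are $O(L)$, and contribute $O(n_LL^{1+r})$. For an edge with both ends in bad squares, the mean of $[\tilde f]_e^r$ over $U$ is at most $L^{r-1}\nabla_ef$. By Jensen's inequality it is also at most $\tau_e^r$. We use the first bound and \eqref{lightsum} for light edges, and the second for heavy edges. So for some $U$,
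\[
\sum_e[\tilde f]_e^r\le\kE+o(g(t)).
\]
Now $(\tilde f-CL)/(1+C_1\e)$ is a cracked $K$-profile of height $s=(t-2CL)/(1+C_1\e)$. Hence $\kE\ge J_Ks^{1+r}/\beta-o(g(t))$. This proves \eqref{claim} and completes the proof of Proposition \ref{U}.

\section{Proof for the lower bound}
\subsection{From the local estimate to the lower bound}\label{genlow}
An \emph{$(R,t)$-pair} consists of disjoint connected sets $A,B\subset D_{Rt}$, of at most $Rt$ vertices each, which are joined by an edge $e_0$ and satisfy
\begin{equation}\label{pair}
\max_Ax_1\ge\max_Bx_1+t/\mu_1,\qquad\min_Bx_1\le\min_Ax_1-t/\mu_1.
\end{equation}

\begin{prop}\label{L}
For every $J'>J$ there is $R$ such that, for all large $t$, some $(R,t)$-pair satisfies $\P(\T(A,B)\ge t)\ge e^{-J'g(t)}$.
\end{prop}

Near the threshold the expected number of edges of weight about $t$ is a small power of $|x|$, so the variance bound used in \cite{N} does not suffice. Instead we plant a pair in such a way that its location can be recovered from the new configuration. Related counting arguments are used for fixed patterns in \cite{AV,Jac}.

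\begin{proof}[Proof of the lower bound in Theorem \ref{main}, assuming Proposition \ref{L}]
Let $J'>J$ and let $\eta>0$ be small. Define $t$ by $J'g(t)=(1-\eta)\log|x|$, and put $s=(1-17\eta)t$. Let $\mathcal A$ be the event that $\M(\gamma)<s$ for some $\gamma\in\O(0,x)$. We show that $\P(\mathcal A)\to0$. Take $R\ge1/\mu_1$ as in Proposition \ref{L}, and a constant $L$ much larger than $R$.

\smallskip\noindent\underline{Step 1} (Black cubes).
Tile $\Z^d$ by cubes of side $\lceil t\rceil$. For a cube with corner $z$, put $D=D_{2Lt}(z)$ and $D'=D_{7dLt}(z)$. Call the cube \emph{black} if $\T_{D'}(y,y')\ge\mu(y-y')-\eta t$ for all $y,y'\in D'$, and $\hat\T_{D'}(y,y')\le\mu(y-y')+\eta t$ for all $y,y'\in D$. The first condition also makes paths from $D$ which leave $D'$ too slow to matter. So for a black cube
\begin{equation}\label{black}
\T(y,y')\ge\mu(y-y')-\eta t,\quad\hat\T(y,y')\le\mu(y-y')+\eta t\qquad(y,y'\in D).
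\end{equation}
A cube is black with probability tending to one. For the first condition use \eqref{low}. For the second, sum the variables $Z$ along the steps in \eqref{chain}, with $\e$ small. They are finitely dependent with $6d$ moments, so each pair $y,y'$ fails with probability $O(t^{-3d})$.

Blackness has a bounded range of dependence. By the usual Peierls argument, with probability tending to one every path from $0$ to $x$ meets at least $c|x|/t$ black cubes for which $0,x\notin D'$.

For $|w-v|=\lceil Lt\rceil$, let $\mathcal A_{v,w}$ be the event that $v$ lies in such a black cube, and that some $\gamma\in\O(0,x)$ with $\M(\gamma)<s$ visits $v$ and then $w$. We have shown that
\begin{equation}\label{many}
\sum_{v,w}\P(\mathcal A_{v,w})\ge(\P(\mathcal A)-o(1))\,c|x|/t.
\end{equation}

\smallskip\noindent\underline{Step 2} (Resampling).
Fix $v,w$. By symmetry assume that $w_1-v_1=|w-v|$. Translate the pair $A,B$ and the box $D_{2Rt}$ to a lattice point nearest to $(v+w)/2$, and call the translated box $N$. Join a rightmost point of $A$ to $w$, and a leftmost point of $B$ to $v$, by monotone lattice paths within distance $d$ of straight segments. Call the enlarged sets $A^+$ and $B^+$. Let $H$ be the set of edges in $A^+$ or in $B^+$; it has $O(t)$ elements.

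Let $E$ be the event that every path in $N$ from $A$ to $B$ avoiding $H\cup\{e_0\}$ takes time at least $t$. It is increasing, and $\P(E)\P(\tau_{e_0}\ge t)\ge e^{-J'g(t)}$. We define new weights $\tau^*$ as follows.
\begin{itemize}
\item On the edges of $N$ outside $H\cup\{e_0\}$, $\tau^*\ge\tau$ and $\tau^*$ has the law of $\tau$ conditioned on $E$. This is possible by the Harris inequality and Strassen's theorem.
\item On $H$, the weights are resampled conditioned to be at most $\eta t/(3\sharp H)$.
\item $\tau^*_{e_0}$ is resampled conditioned to lie in $[s,s+\eta t]$. Elsewhere $\tau^*=\tau$.
\end{itemize}
By (A2), $\P(\tau_e\in[s,s+\eta t])\ge c\,\P(\tau_e\ge t)$. With (A1), it follows that the law of $\tau^*$ is that of $\tau$ conditioned on an event of probability at least $e^{-J'g(t)-Ct}$.

\smallskip\noindent\underline{Step 3} (Paths after resampling).
Assume $\mathcal A_{v,w}$, realized by $\gamma$. For $y\in D$, apply Lemma \ref{pot} to an optimal path from $0$ to $y$ and to the part of $\gamma$ after $w$. It gives $\T(0,w)-\T(0,y)\le\hat\T(y,w)$. By \eqref{black},
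\[
\T(0,y)\ge\T(0,v)+\mu(w-v)-\mu(w-y)-2\eta t.
\]
By convexity of $\mu$ and the choice of $L$,
\begin{equation}\label{entry}
\T(0,y)\ge\T(0,v)-3\eta t\text{ on }B^+,\qquad\T(0,y)\ge\T(0,v)+2t\text{ on }A^+\cup N.
\end{equation}
The symmetric bounds hold for $\T(y,x)-\T(w,x)$, with $A^+$ and $B^+$ exchanged. In particular $\gamma$ avoids $N$ before $v$ and after $w$.

Put $T_0=\T(0,v)+\T(w,x)$. Replace the part of $\gamma$ between $v$ and $w$ by a self-avoiding path through $B^+$, $e_0$ and $A^+$. The new path $\gamma^*$ has $\T^*(\gamma^*)\le T_0+\tau^*_{e_0}+\eta t$, and $e_0$ is its only edge with $\tau^*\ge s$.

Now let $\Gamma$ be any self-avoiding path from $0$ to $x$. If it misses $A^+\cup B^+$, then $\T^*(\Gamma)\ge\T(0,x)\ge T_0+t$. If its first vertex in $A^+\cup B^+$ lies in $A^+$, or its last one lies in $B^+$, then \eqref{entry} gives $\T^*(\Gamma)\ge T_0+t$ again.

In the remaining case, the parts of $\Gamma$ before the first and after the last such vertex take total time at least $T_0-6\eta t$. Between them there is a passage from $B^+$ to $A^+$ with no other vertex in $A^+\cup B^+$. Unless this passage is $e_0$, it takes time at least $(1-\eta)t$. Indeed, if it joins $B$ to $A$ within $N$, this follows from $E$. If not, it joins two points of $D$ at distance at least $t/\mu_1$, by \eqref{pair} or because it leaves $N$, and we use \eqref{black}.

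Thus $\T^*(0,x)\ge T_0+\tau^*_{e_0}-6\eta t$, and paths avoiding $e_0$ take time at least $T_0+(1-7\eta)t\ge\T^*(\gamma^*)+8\eta t$.

\smallskip\noindent\underline{Step 4} (Conclusion).
Let $\mathcal B_e$ be the event that $\tau_e\ge s$, that all paths from $0$ to $x$ of time at most $\T(0,x)+7\eta t$ use $e$, and that one of them has no other weight $\ge s$. These events are disjoint. By Step 3, $\tau\in\mathcal A_{v,w}$ implies $\tau^*\in\mathcal B_{e_0}$. So $\P(\mathcal A_{v,w})\le e^{J'g(t)+Ct}\P(\mathcal B_{e_0})$. Each edge arises from $O(t^{2d})$ pairs $v,w$, and \eqref{many} gives
\[
\P(\mathcal A)\le o(1)+Ct^{2d+1}e^{Ct}|x|^{-\eta}\to0.\qedhere
\]
\end{proof}

If $r=0$, then $0<J<\infty$ by its formula. If $r>0$, the two bounds we have derived would contradict \eqref{order} if $J$ were $0$ or $\infty$. The function $g$ is regularly varying, and the solution of $Jg(t)=\log|x|$ is asymptotic to $c_*{\rm f}_{d,r}(|x|)$. So Theorems \ref{main} and \ref{values} follow once Proposition \ref{L} is proved.

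\subsection{Tools for Proposition \ref{L}}
We may assume that $J<\infty$. By regular variation it suffices, for each small $\e$, to find pairs with
\[
\P\big(\T(A,B)\ge(1-C\e)t\big)\ge e^{-(J+C\e)g(t)}.
\]
The \emph{cost} of an event is minus the logarithm of its probability. All events below are increasing, so by the Harris inequality the cost of an intersection is at most the sum of the costs. By \eqref{low}, the event
\[
\kT=\{\T(y,z)\ge(1-\e)\mu(y-z)-\log^2t\text{ for all }y\in D_{t^2},\ z\in\Z^d\}
\]
has cost $o(1)$, and we always impose it. In particular, paths which travel a distance $2t/\mu_1$ can be ignored.

\begin{lem}\label{wall}
Let $f$ be a function on a subset of $D_{t^2}$ and $W$ a set of edges. Suppose that $|f(y)-f(z)|\le\mu(y-z)$ whenever a path in the domain joins $y$ to $z$ avoiding $W$. If $\kT$ holds and $\tau_e\ge\nabla_ef+\log^2t$ on $W$, then every path in the domain from $y$ to $z$ takes time at least $(1-\e)|f(y)-f(z)|-\log^2t$.
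\end{lem}
\begin{proof}
Cut the path at its edges in $W$, and apply $\kT$ to the remaining pieces.
\end{proof}

Define the cones $\kC=\{x:x_1=|x|\}$ and $\kK=\{x\ne0:x_1\ge|x|/2\}$.

\begin{lem}\label{gap}
Let $r<d$ and $1\le\ell\le t$. Let $A\subset\kK$ and $B\subset-\kK$ be connected sets of $O(t)$ vertices, each meeting $D_\ell$ and the complement of $D_{2t/\mu_1}$. They extend to an $(R,t)$-pair $A',B'$, with $R$ bounded, such that $\T(A',B')\ge t\wedge\T(A,B)$ on an increasing event of cost at most $C\ell^d\psi(t/\ell)$.
\end{lem}
\begin{proof}
Join $A$ to $\mathbf e_1$ inside $\kK\cap D_\ell$, and $B$ to $0$ through $-\kK\cap D_\ell$. A new vertex $y$ is at distance at least $1\vee(|y|/2)$ from the other set. So it is enough to require $\tau_e\ge Ct/(1+\dist(0,e))$ on $D_{3\ell}$. By \eqref{tail}, this costs at most $C\sum_{j\le3\ell}j^{d-1}\psi(t/j)\le C\ell^d\psi(t/\ell)$.
\end{proof}

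\begin{lem}\label{fold}
In Definition \ref{const}(ii) and (iii), requiring $A\subset\kC$ and $B\subset-\kC$ does not change $J_K$ or $\lambda(n)$, for $r\ge1$.
\end{lem}
\begin{proof}
We use the classical two-point rearrangement. Given a half-space with reflection $x\mapsto\bar x$, replace $u(x)$ by $u(x)\vee u(\bar x)$ in the half-space and by $u(x)\wedge u(\bar x)$ outside. The constraints now hold with $A$ folded into the half-space and $B$ folded into the opposite one. Apply this to $\{x_i\ge0\}$ for $1\le i\le d$, and then to $\{x_1\ge x_j\}$ for $2\le j\le d$. This moves $A$ into $\kC$ and $B$ into $-\kC$.

The integral $\int\sigma(\nabla u)$ is unchanged, because $\sigma$ has the symmetries of the lattice. In the discrete case, no edge has its endpoints strictly on opposite sides of a mirror, and $|a\vee b-a'\vee b'|^r+|a\wedge b-a'\wedge b'|^r\le|a-a'|^r+|b-b'|^r$.
\end{proof}

\subsection{Lower bound for $r\ge d$}
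Let $\phi(x)=(x_1)_+/|x|$ and $\phi(0)=0$. Then $\phi=1$ on $\kC\setminus\{0\}$, $\phi=0$ on $-\kC$, and $|\nabla\phi|\le C/|x|$. Fix a large $n$ and a minimizer $u$ for $\lambda(n)$ as in Lemma \ref{fold}.

If $r>d$, put $v=\chi u+(1-\chi)\phi$, where $\chi$ decreases linearly in $|x|$ from $1$ at $n/2$ to $0$ at $n$. By Minkowski's inequality, $\sum_e(\nabla_ev)^r\le(\lambda(n)^{1/r}+Cn^{d/r-1})^r$. Continue the arms in the directions $\pm\mathbf e_1$.

If $r=d$, let $u$ denote the interpolant. Let $\chi$ vanish at $|x|=1$ and $|x|=n$, equal $1$ for $2\le|x|\le n/2$, and be linear in $|x|$ in between. On $\{1\le|x|\le n\}$ put $v=\chi u+(1-\chi)\phi$, so that $\int|\nabla v|_d^d\le(\lambda(n)^{1/d}+C)^d$. Extend $v$ outwards by $v(nx)=v(x)$, and set $v(0)=0$. As $v$ is Lipschitz and piecewise smooth on each annulus, Riemann sums give
\[
\sum_{e\subset D_{Ct}}(\nabla_ev)^d\le(1+o(1))\frac{(\lambda(n)^{1/d}+C)^d}{\log n}\log t.
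\]
Join the dilates $n^jA$ along the faces $\kC\cap\{|x|=n^j\}$, where $v=1$, and do the same for $B$ in $-\kC$.

In both cases we get paths from $\mathbf e_1$ in $\kC$ and from $0$ in $-\kC$, on which $v=1$ and $v=0$ respectively. Stopped on leaving $D_{2t/\mu_1}$, they have length $O(t)$ and form a pair. Require $\tau_e\ge t\nabla_ev$ on $D_{5t/\mu_1}$. Then $\T(A,B)\ge t$. By \eqref{tail}, the cost is at most $(\beta+\e)t^r\sum_e(\nabla_ev)^r+O(t^d)$, which is at most $(J+C\e)g(t)$ for a suitable $n$.

\subsection{Lower bound for $d-1<r<d$ or $(d,r)=(2,1)$}
Take $K$ large and a $K$-profile $F$ as in Lemma \ref{fold}, with $\int\sigma(\nabla F)\le J+\e$. Consider a polyhedron on which $tF(\cdot/t)$ is affine, with slope $p$. Choose $n$ almost attaining the infimum in $\sigma(p)$, and impose a translate of $\mathcal G_n(p)$ on each cube $nz+[0,n]^d$ in this polyhedron. On the $O(t^{d-1})$ remaining edges of $D_{Kt}$, require $\tau_e$ to exceed the Lipschitz constant of $F$. The total cost is at most $(J+2\e)t^d$.

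On this event there is a potential on $D_{Kt}$ which equals $tF(\cdot/t)$ outside the interiors of the cubes. Truncating it in each cube to the range of its boundary values, we keep it within $O(1)$ of $tF(\cdot/t)$. Take parts of $tA$ and $tB$ crossing $\{t/K\le|x|\le Kt/2\}$, and replace them by lattice paths within distance $O(1)$. These lie in $\pm\kK$, and the passage time between them is at least $t-O(1)$. Lemma \ref{gap} with $\ell=2t/K$ completes them to a pair, at the further cost $CK^{r-d}t^d\le\e t^d$.

\subsection{Lower bound for $d\ge3$ and $r\le d-1$}
We first choose a path $\Gamma$ from $0$ to some $v$ with $v_1=|v|$, of length $O(|v|)$, and a function $u$ with values in $[0,1]$, equal to $1$ on $\Gamma$ and supported in $D_{O(|v|)}$, such that
\begin{equation}\label{block}
\sum_{e:\nabla_eu\ne0}(\nabla_eu)^r\le(\kappa+\e)\,\mu(v)\,\frac{g(t)}{t\psi(t)}.
\end{equation}
If $r\le1$, take a long fixed segment of the first axis and its indicator function. If $1<r<d-1$, a fixed choice exists by the definition of $\kappa$.

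If $r=d-1$, take $|v|\sim t/\log^dt$ in an almost optimal direction for $\kappa$, and let $\Gamma$ follow the segment $[0,v]$. Let $\rho(x)$ be the $|\cdot|_{r'}$-distance to this segment, and let $u$ be $1-\log(\rho/C)/\log|v|$ truncated to $[0,1]$. We have $|\nabla\rho|_r\le1$, and $\{\rho\le a\}$ has volume $\omega(v)a^r+O(a^d)$. Hence $\int|\nabla u|_r^r\le(1+o(1))r\omega(v)(\log t)^{1-r}$. By Jensen's inequality, this integral bounds the mean over $z\in[0,1]^d$ of the sums $\sum_e(\nabla_eu(\cdot+z))^r$. So one of these translates satisfies \eqref{block}.

Choose $p$ with $p\cdot x\le\mu(x)$ for all $x$ and $p\cdot v=\mu(v)$. Choose a constant $j_0$ such that, for $j\ge j_0$, the support of $u(\cdot\mp jv)$ and its neighbours lie in $\pm\kK$. With $w_j=(t/2-j\mu(v))_+$, put
\[
f(x)=p\cdot x+\max_{j\ge j_0}w_ju(x-jv)-\max_{j\ge j_0}w_ju(x+jv).
\]
Let $A$ and $B$ be the unions of $\Gamma+jv$ and of $\Gamma-jv$ over $j_0\le j\le3t/(\mu_1|v|)$. Then $f\ge t/2-o(t)$ on $A$ and $f\le-t/2+o(t)$ on $B$.

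For each sign, each $j\ge j_0$ with $w_j>0$, and each edge meeting the support of $u(\cdot\mp jv)$, require
\[
\tau_e\ge w_j\nabla_eu(\cdot\mp jv)+2\log^2t.
\]
Lemma \ref{wall}, with $W$ the set of these edges, gives $\T(A,B)\ge(1-2\e)t$. There are $O(t|v|^{d-1})$ requirements, and $t|v|^{d-1}\psi(\log^2t)=o(g(t))$. Since $\psi(a+b)\le(1+\e)\psi(a)+C_\e\psi(b)$, \eqref{tail} and \eqref{block} bound their cost by
\[
(\beta\kappa+C\e)\frac{g(t)}{t\psi(t)}\cdot2\sum_j\mu(v)\psi(w_j)+o(g(t)).
\]
Here $2\sum_j\mu(v)\psi(w_j)\le2\int_0^{t/2}\psi\sim t\psi(t)/(2^r(1+r))$, so the cost is at most $(J+C\e)g(t)$. Lemma \ref{gap} with $\ell=O(|v|)$ completes $A,B$ to a pair at cost $o(g(t))$.

\subsection{Lower bound for $d=2$ and $r<1$}
Let $r=0$. Take segments of the first axis of length $2t/\mu_1$, with $A$ going right from $\mathbf e_1$ and $B$ going left from $0$. Require $\tau_e\ge t$ for the edges $\langle(0,j),(1,j)\rangle$ with $|j|\le t/(2\mu_1)$. This costs $(\beta/\mu_1+o(1))t\log t$. A path from $A$ to $B$ avoiding these edges goes to distance $t/(2\mu_1)$ from the axis and returns. On $\kT$ it takes time at least $(1-2\e)t$.

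Let $0<r<1$. Take $K$ large and a cracked $K$-profile with $\beta s^{-1-r}\sum_e[F]_e^r\le J+\e$. Divide lengths and values by $s$, so that the height is $1$, and view the arms as polygonal lines. We first separate their ends.

Put $w=2/\mu_1$. There is $R\in[K/4,K/2]$ such that the $r$-th power of the jump of $F$, integrated over the sides of cells in $\{R-2w\le|x|\le R+2w\}$, is at most $C/K$. Stop $A$ and $B$ at their first points $a$ and $b$ of norm $R$. We claim that
\begin{equation}\label{sep}
\mu(a-y)\ge1-\e\text{ for }y\in B,\qquad\mu(b-y)\ge1-\e\text{ for }y\in A.
\end{equation}
Suppose that the first bound fails at $y$, and let $n\perp a-y$ with $|n|=1$. For $0<\rho<c\e$, go from $A$ to $a+\rho n$ along the square $|x-a|=\rho$, then straight to $y+\rho n$, then along $|x-y|=\rho$ to $B$. This curve has $\mu$-length at most $1-\e/2$. So the jumps it crosses sum to at least $\e/2$, and their $r$-th powers sum to at least $(\e/2)^r$. Integrating over $\rho$ gives $c\e^{1+r}\le C/K$, which is false for large $K$. The second bound is symmetric.

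Prolong both arms outwards by a length $w$, perpendicularly to their sides of $[-R,R]^2$. Since $\mu$ is non-decreasing in each $|x_i|$, \eqref{sep} shows that the new points are at $\mu$-distance at least $1-\e$ from the other prolonged arm. Up to a symmetry, either $a$ is on the right side and $b$ on the left, or $b$ is on the top and $a$ is on the right side or on the top with $a_1>b_1$. If $b$ is on the top, continue $B$ to the left until $x_1=-R-w$. If $a$ is on the top, continue $A$ to the right until $x_1=R+w$. The distance bound is preserved.

Now dilate by $t$ and replace the arms by nearby lattice paths. Extend them inside their initial cells so that they are joined by an edge. They form a pair. Put $f=tF(\cdot/t)$, assigning each vertex to one dilated closed cell, and let $W$ consist of the edges between different cells. The side dual to $e$ is crossed by at most $t/s+1$ such edges, on which the increment of $f$ is at most $(t/s)[F]_e+C$, with $[F]_e$ measured before rescaling. So the event in Lemma \ref{wall} costs at most
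\[
(\beta+\e)(t/s)^{1+r}\sum_e[F]_e^r+o(t^{1+r})\le(J+C\e)g(t).
\]
That lemma bounds the passage time between the stopped arms, and $\kT$ bounds it from each prolongation to the other arm. Together they give $\T(A,B)\ge(1-3\e)t$. This completes the proof of Proposition \ref{L}, and of Theorems \ref{main} and \ref{values}.

\begin{thebibliography}{99}
\bibitem{Ahl} D. Ahlberg. A Hsu--Robbins--Erd\H{o}s strong law in first-passage percolation. \emph{Ann. Probab.} 43, 1992--2025, 2015.
\bibitem{AV} E. Andjel and M. E. Vares. First passage percolation and escape strategies. \emph{Random Structures Algorithms} 47, 414--423, 2015.
\bibitem{ADH} A. Auffinger, M. Damron and J. Hanson. \emph{50 years of first-passage percolation}. University Lecture Series 68, AMS, 2017.
\bibitem{BGS} R. Basu, S. Ganguly and A. Sly. Upper tail large deviations in first passage percolation. \emph{Comm. Pure Appl. Math.} 74, 1577--1640, 2021.
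\bibitem{BK} J. van den Berg and H. Kesten. Inequalities for the time constant in first-passage percolation. \emph{Ann. Appl. Probab.} 3, 56--80, 1993.
\bibitem{CN} C. Cosco and S. Nakajima. A variational formula for large deviations in first-passage percolation under tail estimates. arXiv:2101.08113.
\bibitem{DHJLS} M. Damron, J. Hanson, C. Janjigian, W.-K. Lam and X. Shen. Estimates for the empirical distribution along a geodesic in first-passage percolation. arXiv:2010.08072.
\bibitem{EG} L. C. Evans and R. F. Gariepy. \emph{Measure theory and fine properties of functions}. CRC Press, 1992.
\bibitem{Jac} A. Jacquet. Geodesics cross any pattern in first-passage percolation without any moment assumption and with possibly infinite passage times. arXiv:2310.04091.
\bibitem{Kes} H. Kesten. Aspects of first passage percolation. Lecture Notes in Math. 1180, 125--264, Springer, 1986.
\bibitem{N} S. Nakajima. Maximal edge-traversal time in First-passage percolation. \emph{Electron. J. Probab.} 27, no. 19, 1--32, 2022. arXiv:1605.04787.
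\bibitem{Ver} J. Verges. Large deviation principle at speed $n^d$ for the random metric in first-passage percolation. arXiv:2404.09589.
\end{thebibliography}
\end{document}
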